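\documentclass[11pt,oneside]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ort}{O}\DeclareMathOperator{\Uni}{U}
\DeclareMathOperator{\Ch}{Ch}\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Exp}{Exp}\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\mob}{mob}\DeclareMathOperator{\Pf}{Pf}
\newcommand{\F}{\mathbb F}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\rl}{\mathrm l}\newcommand{\rh}{\mathrm h}\newcommand{\rb}{\mathrm b}
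\allowdisplaybreaks

\title[E-polynomials with arbitrary semi-simple monodromies]{E-Polynomials of $\GL_n\rtimes\langle\sigma\rangle$-Character Varieties with Arbitrary Semi-simple Monodromies: Branched Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the E-polynomial of the $\GL_n\rtimes\langle\sigma\rangle$-character variety of a branched double covering for every tuple of semi-simple conjugacy classes at the branch points. This removes both hypotheses of Shu's theorem, strong genericity and the restriction (CCL) on eigenvalues, and so includes the singular varieties. The quotient stack is counted with character tables, and we pass from the stack to the variety through an inversion formula for local systems with a bilinear or Hermitian form. As an application, Shu's conjecture on the number of connected components is proved in positive genus and disproved in genus zero.
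\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{$\GL_n\langle\sigma\rangle$-Character Varieties}\hfill

Let $\tilde\Sigma\to\Sigma$ be what remains of a double covering of compact Riemann surfaces once its $2k>0$ branch points are removed. Let $g$ and $\tilde g=2g+k-1$ be the genera of $\Sigma$ and $\tilde\Sigma$, and put $c=2g+2k-2$. The group $\Gamma=\pi_1(\Sigma)$ has generators $a_i,b_i,\gamma_j$ with the relation $\prod_{i=1}^g[a_i,b_i]\prod_{j=1}^{2k}\gamma_j=1$, such that $\tilde\Gamma=\pi_1(\tilde\Sigma)$ contains the $a_i$, $b_i$ and none of the $\gamma_j$. Let $\sigma$ be the transpose-inverse automorphism of $\GL_n$. A tuple $\mathcal C=(C_j)$ of semi-simple $\GL_n$-conjugacy classes in the coset $\GL_n\sigma\subset\GL_n\rtimes\langle\sigma\rangle$ defines
$$
\Rep_{\mathcal C}=\Big\{(A_i,B_i,X_j)\in\GL_n^{2g}\times\prod_jC_j\ \Big|\ \prod_i[A_i,B_i]\prod_jX_j=1\Big\},\qquad\Ch_{\mathcal C}=\Rep_{\mathcal C}/\!/\GL_n.
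$$

A complex variety $X$ \emph{has polynomial count} if it has a model over a finitely generated ring $R\subset\mathbb C$ whose number of points, for every homomorphism $R\to\F_q$, is the value at $q$ of one polynomial $E(X;q)$. By Katz's theorem \cite[Appendix]{HRV}, the E-polynomial of $X$ is then $E(X;xy)$. We will find $E(\Ch_{\mathcal C};q)$ for all $\mathcal C$.

\subsection{The Theorem of Shu}\hfill

Fix a finite set $\mathcal E\subset\mathbb C^*$ containing $1$ and stable under $a\mapsto1/a$ and $a\mapsto-a$. A \emph{spectrum} is a family $\alpha=(\alpha_{j,a})_{1\le j\le2k,\,a\in\mathcal E}$ of non-negative integers whose \emph{rank} $|\alpha|=\sum_a\alpha_{j,a}$ is independent of $j$. Put $\alpha^*_{j,a}=\alpha_{j,1/a}$, $(\iota\alpha)_{j,a}=\alpha_{j,-a}$, and
$$
\det\alpha=\prod_{j,a}a^{\alpha_{j,a}},\qquad(\alpha,\beta)=-2c|\alpha||\beta|+\sum_{j,a}\alpha_{j,a}\beta_{j,a},\qquad\tau(\alpha)=\sum_j(\alpha_{j,1}-\alpha_{j,-1}).
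$$
Call $\alpha$ \emph{symmetric} if $\alpha^*=\alpha$, and \emph{admissible} if moreover all $\alpha_{j,-1}$ are even. To $\mathcal C$ we attach the multiplicities $\alpha_{j,a}$ of the eigenvalues $a$ of $X^2$, $X\in C_j$, taking $\mathcal E$ large enough to contain them. This identifies tuples with admissible spectra \cite[\S3.1.3]{Shu}, and we write $\Rep_\alpha$, $\Ch_\alpha$. The centraliser of $X\in C_j$ is $\Ort_{\alpha_{j,1}}\times\Sp_{\alpha_{j,-1}}\times\prod\GL_{\alpha_{j,a}}$, the product being over pairs $\{a,1/a\}$ with $a\ne\pm1$. The expected dimension is therefore
$$d_\alpha=(2g-2)n^2+\sum_j\dim C_j=\tfrac12\big(\tau(\alpha)-(\alpha,\alpha)\big).$$

Write $N=[n/2]$ and $\varepsilon=(-1)^{n-1}$. The base point of the coset used in \cite{Shu} is an element $\sigma_0\in\GL_n\sigma$ with $\sigma_0^2=\varepsilon$, and the choice of semi-direct product does not affect the varieties \cite[\S4.1.3]{Shu}. In our notation, $\alpha$ is \emph{generic} (resp. \emph{strongly generic}) if $\det\beta\ne1$ (resp. $\ne\pm1$) for every spectrum $\beta\ne0$ with $\beta+\beta^*\le\alpha$. It satisfies (CCL) if $\alpha_{j,-\varepsilon}=0$ for all $j$. Following the method of \cite{HRV,HLR}, Shu computed $E(\Ch_\alpha;q)$ when $\alpha$ is strongly generic and satisfies (CCL) \cite[Theorems 1.11 and 7.3.1]{Shu}.

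Genericity cannot always be reached by moving the eigenvalues. If for every $j$ the eigenvalues include some $a_j,a_j,a_j^{-1},a_j^{-1}$, then the rank two spectrum $(\{a_j,a_j^{-1}\})_j$ violates it. For instance, when $n\ge4$ it excludes every tuple with $X_j^2=\pm1$ for all $j$, and in particular the local systems that extend to the compact covering surface.

\subsection{The generating series}\hfill

We work with series $f=\sum_\alpha f_\alpha x^\alpha$ over $\mathbb Q(q)$, where $x^\alpha=\prod x_{j,a}^{\alpha_{j,a}}$. Let $f^\circ$ be the sum of the terms with $\det\alpha=1$. Define ring homomorphisms
$$
\psi_r:(q,x_{j,a})\mapsto(q^r,x_{j,a}^r),\quad\Delta:(q,x_{j,a})\mapsto(q,x_{j,a}x_{j,1/a}),\quad\Delta_2:(q,x_{j,a})\mapsto(q^2,x_{j,a}x_{j,1/a}).
$$
Put $\Exp f=\exp\sum_{r\ge1}\psi_r(f)/r$ and $\Exp'f=\exp\sum_{r\text{ odd}}\psi_r(f)/r$, with inverses $\Log$ and $\Log'$. For a partition $\lambda$, let $s_\lambda[f]$ be the image of the Schur function under $p_r\mapsto\psi_r(f)$. Let $s_\lambda^{(j)}$ be its image under
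$$
p_r\mapsto\frac{x_{j,1}^r+x_{j,-1}^r}{1+q^r}\quad(r\text{ odd}),\qquad p_r\mapsto\frac{\sum_a(x_{j,a}x_{j,1/a})^{r/2}}{1-q^r}\quad(r\text{ even}).
$$
Put $\mathcal H_\lambda(q)=q^{-n(\lambda)-|\lambda|/2}\prod_h(1-q^h)$, where $h$ runs over the hook lengths and $n(\lambda)=\sum(i-1)\lambda_i$. If $\lambda$ has 2-core $(e)$ with $e\in\{0,1\}$, its 2-quotient $(\lambda^{(0)},\lambda^{(1)})$ is normalised as in \cite[\S2.2.2]{Shu}: $\lambda^{(0)}$ is read from the even entries of $\lambda+(r-1,\dots,1,0)$, where $r$ is large and $r\not\equiv e\bmod2$. For signs $\delta,\delta'$ write
$$P_j=\frac{\sum_ax_{j,a}}{1-q},\qquad P_j^{\delta\delta'}=\frac{\delta x_{j,1}^2+\delta'x_{j,-1}^2}{1+q}.$$
Define
\begin{align*}
\Omega_*&=\sum_\lambda q^{k|\lambda|}\mathcal H_\lambda(q)^{2c}\prod_js_\lambda[P_j],\qquad\qquad\Omega_\dagger=\sum_\lambda q^{k|\lambda|}\mathcal H_\lambda(q^2)^{c}\prod_js^{(j)}_\lambda,\\
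\Omega_e^{\delta\delta'}&=\sum_{\lambda\text{ with 2-core }(e)}q^{k(|\lambda|-e)/2}\mathcal H_\lambda(q)^c\prod_jx_{j,1}^e\,s_{\lambda^{(0)}}\Big[\frac{\Delta P_j+P_j^{\delta\delta'}}2\Big]s_{\lambda^{(1)}}\Big[\frac{\Delta P_j-P_j^{\delta\delta'}}2\Big].
\end{align*}
From these we form
$$
L=\Log\Omega_*,\qquad L^\dagger=\Log'\frac{\Omega_\dagger}{\sqrt{\Delta_2\Omega_*}},\qquad\Omega=\frac{\Omega_0^{-+}\Omega_0^{++}+\Omega_1^{++}\Omega_0^{+-}}{\Delta\Omega_*},
$$
and the \emph{linear}, \emph{Hermitian} and \emph{bilinear} series
\begin{gather*}
Z^\rl=\Exp\big((q-1)L^\circ\big),\qquad Z^\rh=\Exp'\big((q+1)L^{\dagger\circ}\big)\sqrt{\Delta_2Z^\rl},\\
Z^\rb=\Omega\cdot\Delta\Exp\Big(\frac{q-1}2(L^\circ+L^{\dagger\circ})\Big).
\end{gather*}

\subsection{Main Theorem}\hfill

Let $\nu=(\nu_1,\nu_2,\dots)$ run over the sequences of spectra with finitely many non-zero terms. Put $\|\nu\|=\sum_ii\nu_i$ and $\langle\nu\rangle=\sum_{i,i'}\min(i,i')(\nu_i,\nu_{i'})$. Define series $F$, $G^\rh$, $G^\rb$ with constant term $1$ by
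\begin{align}
\sum_\nu q^{\langle\nu\rangle/2}x^{\|\nu\|}\prod_iF_{\nu_i}&=\frac1{Z^\rl},\label{E1}\\
\sum_\nu q^{\langle\nu\rangle/2}x^{\|\nu\|}\prod_iG^\rh_{\nu_i}&=\frac{Z^\rh}{\Delta_2Z^\rl},\label{E2}\\
\sum_\nu q^{\langle\nu\rangle/4}x^{\|\nu\|}\prod_{i\text{ odd}}q^{-\tau(\nu_i)/4}G^\rb_{\nu_i}\prod_{i\text{ even}}G^\rb_{\iota\nu_i}&=\frac{Z^\rb}{\Delta Z^\rl}.\label{E3}
\end{align}
These equations are triangular. In the coefficient of $x^\alpha$, the unknown of index $\alpha$ occurs only for $\nu=(\alpha,0,\dots)$, and all other indices have smaller rank. By induction $G^\rb$ is supported on admissible spectra. Only integral powers of $q$ occur, because $(\beta,\beta)$ is always even and $d_\alpha$, $(\alpha,\alpha')$, $(\alpha,\iota\alpha')$ are even for admissible $\alpha,\alpha'$.

\begin{Thm}\label{main}
Let $g\ge0$ and $k\ge1$. For every admissible $\alpha$, of rank $n$, the varieties $\Rep_\alpha$ and $\Ch_\alpha$ have polynomial count. We have $E(\Rep_\alpha;q)=E(\GL_n;q)\,q^{d_\alpha/2}Z^\rb_\alpha$ and
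\begin{equation}\label{maineq}
\sum_\alpha E(\Ch_\alpha;q)\,x^\alpha=G^\rb\cdot\Delta\Exp\Big(\frac q2\big(\Log'G^\rh-\Log F\big)\Big).
\end{equation}
\end{Thm}

\begin{Cor}\label{generic}
If $\alpha$ is generic, then $E(\Ch_\alpha;q)=q^{d_\alpha/2}\Omega_\alpha=q^{d_\alpha}E(\Ch_\alpha;q^{-1})$.
\end{Cor}

Under (CCL) the variables $x_{j,-\varepsilon}$ can be set to zero, and $\Omega$ becomes Shu's $\Omega_0^2/\Omega_*$ or $\Omega_1\Omega_0/\Omega_*$. Since pairing with complete symmetric functions extracts a coefficient, the corollary then reduces to \cite[Theorems 1.11 and 1.12]{Shu}. We do not address the two-variable conjecture of \cite{Shu} on mixed Hodge polynomials.

\subsection{Connected Components}\hfill

Put $\pi_\alpha=2$ if all the centralisers are connected, that is, if $\alpha_{j,1}=0$ for all $j$. Put $\pi_\alpha=1$ otherwise. According to \cite[Conjecture 7.4.1]{Shu}, a non-empty $\Ch_\alpha$, generic or not, has $\pi_\alpha$ connected components.

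\begin{Thm}\label{comp}
Let $\alpha$ be admissible of rank $n\ge1$.
\begin{itemize}
\item[(i)] Assume that $g\ge1$, or that $n$ is odd and $k\ge3$, or that $(k-2)n>2k$. Then $\Ch_\alpha$ has exactly $\pi_\alpha$ connected components, and they are irreducible.
\item[(ii)] Assume that $g=0$ and that $X^2=-1$ on every $C_j$. If $n=2$ or $k\le2$, then $\Ch_\alpha$ is non-empty and connected, although $\pi_\alpha=2$.
\end{itemize}
\end{Thm}

The conjecture is obvious for $n=1$, and for odd $n$ when $(g,k)=(0,1)$. The triples $(g,k,n)$ left undecided have $g=0$, and either $k=2$ with $n\ge3$ odd, or $(k,n)\in\{(3,4),(4,4),(3,6)\}$.

\subsection{Around the method}\hfill

For ordinary $\GL_n$-character \emph{stacks}, genericity was removed by Scognamiglio \cite{Sco}, and the formula for $Z^\rl$ is his. Singular character varieties of closed surfaces were counted in ranks two and three by Baraglia and Hekmati \cite{BH}. The use of the M\"obius function of a module to count simple modules comes from Mozgovoy and Reineke \cite{MR}, who treat hereditary categories. The sums in \eqref{E1}--\eqref{E3} have the shape of Hua's formula \cite{Hua}. The auxiliary equation \eqref{E1} is the analogue for local systems of the count of nilpotent quiver varieties by Bozec, Schiffmann and Vasserot \cite{BSV}, and we claim no originality for it.

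Our main steps are the formula for $Z^\rb$ and the self-dual equations \eqref{E2} and \eqref{E3}. To prove the latter we count isotropic subobjects, as Young does for hereditary categories \cite{Y}. Here the extensions are obstructed, and we count them with the Weil representation. The Hermitian series is needed because a rational point of $\Ch_\alpha$ can have a unitary stabiliser.

Theorem \ref{comp} follows the strategy of Liebeck and Shalev \cite{LiSh}, who deduce irreducibility from character bounds; see also \cite{Shu26} for the structure group $\GL_n$. The Pfaffian that separates the two components is modelled on an invariant of anti-invariant vector bundles studied by Zelaci \cite{Z}.

\subsection*{Organisation of the Article}
Section \ref{pre} fixes the finite fields and translates representations into modules with forms. Section \ref{stacks} shows that $Z^\rl$, $Z^\rh$, $Z^\rb$ count points of stacks. Section \ref{inv} shows that $F$, $G^\rh$, $G^\rb$ are weighted counts of semi-simple objects, and Section \ref{proof} removes the weights. Theorem \ref{comp} is proved in Section \ref{conn}. The appendix contains examples.

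\section{Preliminaries}\label{pre}
\subsection{Finite fields}\hfill

Fix $n_0\ge1$ and discard from all series the terms of rank greater than $n_0$. Choose a finitely generated ring $R\subset\mathbb C$ containing a fourth root of each $a\in\mathcal E$. We require the following elements to be invertible in $R$: the integer $(2n_0)!$, the differences of distinct elements of $\mathcal E$, and the non-zero numbers $\det\beta-1$ with $|\beta|\le n_0$.

From now on $\F_q$ is a finite field, of characteristic $p$, with a homomorphism $R\to\F_q$. Thus $\mathcal E$ embeds in the fourth powers of $\F_q^*$, we have $q\equiv1\bmod4$, and the condition $\det\beta=1$ has the same meaning in $\F_q$ and in $\mathbb C$. The \emph{mass} of a finite groupoid is $\sum1/|\Aut|$, summed over isomorphism classes.

\subsection{Frobenius Formula}\hfill

We need a slight extension of \cite[Proposition 2.7.1]{Shu}.

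\begin{Lem}\label{frob}
Let $U\rtimes M$ be a finite group, $\rho_0:\Gamma\to M$ a surjective homomorphism, and $C_j\subset U\rho_0(\gamma_j)$ subsets stable under conjugation by $U$. Suppose that every $M$-stable $\pi\in\Irr(U)$ extends to a character $\tilde\pi$ of $U\rtimes M$. Then the number of lifts $\rho:\Gamma\to U\rtimes M$ of $\rho_0$ with $\rho(\gamma_j)\in C_j$ is
$$
|U|\sum_{\pi\in\Irr(U)^M}\Big(\frac{|U|}{\pi(1)}\Big)^c\prod_j\frac1{|U|}\sum_{X\in C_j}\tilde\pi(X).
$$
The same holds with $(\tilde\Gamma,\gamma_j^2,2c)$ in place of $(\Gamma,\gamma_j,c)$.
\end{Lem}
\begin{proof}
Put $z_j=\sum_{X\in C_j}X$ and $y_i=\sum[A,B]$, the sum being over $A\in U\rho_0(a_i)$ and $B\in U\rho_0(b_i)$. We want the coefficient of $1$ in $z=\prod y_i\prod z_j\in\mathbb C[U]$, which is $|U|^{-1}\sum_\pi\pi(1)\pi(z)$.

An element that commutes with $U$ and is supported on a coset $Um$ is killed by the central idempotent of $\pi$, unless $m$ fixes $\pi$. This applies to $z_j$, to $y_i$, and to the inner sums in
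$$y_i=\sum_B\Big(\sum_AABA^{-1}\Big)B^{-1}=\sum_AA\Big(\sum_BBA^{-1}B^{-1}\Big).$$
So $\pi(z)=0$ unless $\pi$ is fixed by all $\gamma_j$, $[a_i,b_i]$, $a_ib_ia_i^{-1}$, $b_ia_i^{-1}b_i^{-1}$, and these generate $\Gamma$. If $\pi$ is $M$-stable, Schur's lemma and the orthogonality relations show that $y_i$ and $z_j$ act in $\tilde\pi$ by the scalars $(|U|/\pi(1))^2$ and $\tilde\pi(z_j)/\pi(1)$. The argument applies to any punctured surface, in particular to $\tilde\Sigma$.
\end{proof}

\subsection{Modules and forms}\label{forms}\hfill

A \emph{module} over a field $K$ is a finite-dimensional representation $E$ of $\tilde\Gamma$ on which each $\gamma_j^2$ is diagonalisable with eigenvalues in $\mathcal E$. The multiplicities form a spectrum $[E]$. We treat two cases together, and put $Q=|K|$ in both:
\begin{itemize}
\item the \emph{bilinear case}: $K=\F_q$, $\bar y=y$ and $\tau_K=\tau$;
\item the \emph{Hermitian case}: $K=\F_{q^2}$, $\bar y=y^q$ and $\tau_K=0$.
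\end{itemize}
Let $\sigma$ act on $\GL_n(K)$ by $h\mapsto\bar h^{-t}$, and write $\gamma=\gamma_1$.

A \emph{form} on $E$ is a map $b:E\times E\to K$, linear in the first variable and semilinear in the second, such that $b(hv,\gamma h\gamma^{-1}v')=b(v,v')$ for $h\in\tilde\Gamma$. Equivalently, it is a homomorphism $E\to DE$, where $DE$ is the space of semilinear functionals with the corresponding action. We have $D^2E\cong E$ and $[DE]=[E]^*$. The rule $b^\dagger(v,v')=\overline{b(v',\gamma^2v)}$ is an involution on forms, and $b$ is a \emph{$\pm$-form} if $b^\dagger=\pm b$. For such a form, the left and right orthogonals of a submodule $S$ coincide and form a submodule $S^\perp$.

A \emph{self-dual module} is a module with a non-degenerate $+$-form, and its automorphisms are the isometries. The formulas $\rho(\gamma)=h\sigma$ and $b(v,v')=v^t\,\overline{h^{-1}v'}$ identify the non-degenerate $+$-forms on a module $K^n$ with the extensions of the action to a homomorphism $\rho:\Gamma\to\GL_n(K)\rtimes\langle\sigma\rangle$ sending $\gamma$ outside $\GL_n(K)$.

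The $-$-forms reduce to $+$-forms. In the Hermitian case we multiply by a non-zero scalar $y$ with $\bar y=-y$. In the bilinear case we tensor the module with the restriction to $\tilde\Gamma$ of the character $a_i,b_i\mapsto1$, $\gamma_j\mapsto(-1)^j\sqrt{-1}$. This replaces $[E]$ by $\iota[E]$.

Let $m^\rl_\alpha$ be the mass of the $\F_q$-modules of spectrum $\alpha$. Let $m^\rb_\alpha$ and $m^\rh_\alpha$ be the masses of the self-dual modules of spectrum $\alpha$ in the two cases. In particular $m^\rb_\alpha=|\Rep_\alpha(\F_q)|/|\GL_n(q)|$. Finally put
$$w(\alpha)=Q^{((\alpha,\alpha)-\tau_K(\alpha))/4}.$$

\section{Counting Points on the Stacks}\label{stacks}

\begin{Prop}\label{stack}
After evaluation at the prime power $q$, we have
$$Z^\rl=\sum_\alpha q^{(\alpha,\alpha)/2}m_\alpha^\rl x^\alpha,\qquad Z^\rh=\sum_\alpha w(\alpha)m_\alpha^\rh x^\alpha,\qquad Z^\rb=\sum_\alpha w(\alpha)m_\alpha^\rb x^\alpha.$$
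\end{Prop}

The first equality is the point count behind the main theorem of \cite{Sco}, applied to $\tilde\Sigma$. Indeed $\Omega_*$ is the series of \cite{HLR} for that surface at $(\sqrt q,1/\sqrt q)$. We prove the other two.

\subsection{Irreducible characters}\hfill

Let $\Theta=\varinjlim\Irr(\F_{q^r}^*)$, the limit being taken along the norm maps, and let $\eta\in\Theta$ have order two. Let $\mathbb T_r^\pm\subset\bar\F_q^*$ be the subgroup of order $q^r\mp1$, and put $\Theta_r^\pm=\{\theta\mid\theta^{q^r}=\theta^{\pm1}\}$. There are bijections $\Theta_r^\pm\to\Irr(\mathbb T_r^\pm)$, $\theta\mapsto\theta_r^\pm$. For the sign $-$ we use the surjection $\F_{q^{2r}}^*\to\mathbb T_r^-$, $t\mapsto t^{1-q^r}$. For $a\in\F_q^*$, the definitions give
\begin{equation}\label{theta}
\begin{gathered}
\theta^+_{rm}(a)=\theta_r^+(a)^m\ \ (\theta\in\Theta_r^+),\qquad\theta^+_{2r}(a)=1,\quad\theta^-_{rm}(-1)=\theta^-_r(-1)\ \ (\theta\in\Theta_r^-,\ m\text{ odd}),\\
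\eta_r^+|_{\mathcal E}=1,\qquad\eta_r^-(-1)=-1.
\end{gathered}
\end{equation}

The irreducible characters $\chi_{\bl}$ of $\GL_n(K)$ are indexed by the partition-valued functions $\bl$ on $\Theta$ of total size $n$ that are constant on the orbits $O$ of $\theta\mapsto\theta^Q$. The trivial character has $\bl(1)=(n)$, and \cite[IV.6.7]{Mac} reads
\begin{equation}\label{deg}
|\GL_n(K)|/\chi_{\bl}(1)=\pm Q^{n^2/2}\prod_O\mathcal H_{\bl(O)}(Q^{|O|}).
\end{equation}
The character $\chi_{\bl}$ is $\sigma$-stable exactly when $\bl$ is constant on the following \emph{blocks} $o\subset\Theta$.
\begin{itemize}
\item In the bilinear case, blocks are the orbits of the group generated by $\theta\mapsto\theta^q$ and $\theta\mapsto\theta^{-1}$. The blocks $\{1\}$ and $\{\eta\}$ are \emph{special}, of degree $1$. Any other block has $2d$ elements, and $d$ is its degree. It lies either in $\Theta_d^+$ (a \emph{linear} block) or in $\Theta_d^-$ (a \emph{unitary} block).
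\item In the Hermitian case, blocks are the orbits of $\theta\mapsto\theta^{-q}$. A block with $d$ elements has degree $d$. It is linear if $d$ is even and unitary if $d$ is odd.
\end{itemize}

Put $W_{\bl}=\prod_oW_o$. For a non-special block, $W_o$ is the symmetric group on $|\bl(o)|$ letters. For a special block, it is the hyperoctahedral group whose rank is the size of the 2-quotient of $\bl(o)$. The partitions and 2-quotients define $\varphi_{\bl}\in\Irr(W_{\bl})$.

Each $v\in W_{\bl}$ defines a torus $T_v$ over $\F_q$ with a character $\theta_v$ of $T_v(q)$. An $r$-cycle belonging to a block $o$ of degree $d$ gives a factor $\mathbb T^\pm_{dr}$ with the character $\theta^\pm_{dr}$, where $\theta\in o$. The sign is $+$ for linear $o$, is $(-1)^r$ for unitary $o$, and is the sign of the cycle for special $o$. We obtain a class function $R_v$ on $\GL_n(K)\sigma$ as follows.

In the Hermitian case, $T_v$ is a maximal torus of $\Uni_n$. Shintani's norm map sends the class of $X$ to the class of $\Uni_n(q)$ that is conjugate to $X^2$. It is bijective and preserves the orders of centralisers. Let $R_v$ be the pull-back of the Deligne--Lusztig character $R_{T_v}^{\Uni_n}\theta_v$.

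In the bilinear case, suppose that $\bl(\eta)$ has empty 2-core and that $\bl(1)$ has 2-core $(n-2N)$. Then $T_v$ is a maximal torus of the centraliser of $\sigma_0$. Put $\tilde T_v=C_{\GL_n}(T_v)\sigma_0$. Squaring maps $\tilde T_v(q)$ onto $T_v(q)$ with fibres of equal size, since the geometric fibres are cosets of a torus. Let $R_v$ be the generalised Deligne--Lusztig induction \cite{DM94} of the function $X\mapsto\theta_v(\varepsilon X^2)$ on $\tilde T_v(q)$. This function takes the value $1$ at $\sigma_0$.

\begin{Thm}\label{table}
Let $\tilde\chi_{\bl}$ be an extension of a $\sigma$-stable character $\chi_{\bl}$. In the Hermitian case, and in the bilinear case under the above condition on the 2-cores, there is a root of unity $\zeta$ such that on $\GL_n(K)\sigma$
$$\tilde\chi_{\bl}=\zeta\,|W_{\bl}|^{-1}\sum_{v\in W_{\bl}}\varphi_{\bl}(v)R_v.$$
In the bilinear case, if the 2-cores of $\bl(1)$ and $\bl(\eta)$ have total size at least $2$, then $\tilde\chi_{\bl}$ vanishes on the semi-simple elements of the coset.
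\end{Thm}

The bilinear case is \cite[Theorem 11.1.1, Corollary 11.1.2]{Shu2}, which builds on \cite{W}, together with \cite[Proposition 6.4]{DM15}. The Hermitian case combines the formula of \cite{LS} for the characters of $\Uni_n(q)$ with Shintani descent \cite{Ka}, which respects the parameter $\bl$ \cite{DM85,Di}.

\subsection{Averages over semi-simple classes}\hfill

Let $\alpha$ be admissible in the bilinear case and symmetric in the Hermitian case. Here $C_j$ denotes the set of all $X\in\GL_n(K)\sigma$ such that $X^2$ is diagonalisable with multiplicities $\alpha_{j,a}$. Let $H_j$ be the centraliser of such an $X$, an algebraic group over $\F_q$, and put
$$\langle f\rangle_j=\frac{q^{\dim H_j/2}}{|\GL_n(K)|}\sum_{X\in C_j}f(X).$$
We have $w(\alpha)=Q^{-cn^2/2}\prod_jq^{\dim H_j/2}$. So Lemma \ref{frob} and \eqref{deg} give
\begin{equation}\label{sumchi}
w(\alpha)m_\alpha=\sum_{\bl}\prod_O\mathcal H_{\bl(O)}(Q^{|O|})^c\prod_j\langle\tilde\chi_{\bl}\rangle_j.
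\end{equation}
The characters not covered by Theorem \ref{table} have $|\bl(\eta)|$ odd, hence a non-trivial central character. They contribute nothing, since $C_j$ is stable under scalars in the bilinear case.

\begin{Lem}\label{avg}
In the bilinear case, attach to the factors $\mathbb T_r^+$ and $\mathbb T_r^-$ of $T_v(q)$ the expressions
$$
\frac{\sum_a\theta_r^+(\varepsilon a)(x_{j,a}x_{j,1/a})^r}{1-q^r}\qquad\text{and}\qquad\frac{\varepsilon\,\theta_r^-(\varepsilon)x_{j,1}^{2r}+\theta_r^-(-\varepsilon)x_{j,-1}^{2r}}{1+q^r}.
$$
Then $\langle R_v\rangle_j$ is the coefficient of $\prod_ax_{j,a}^{\alpha_{j,a}}$ in their product multiplied by $(-q^{1/2})^Nx_{j,1}^{n-2N}$.

In the Hermitian case the same holds with $\varepsilon$ replaced by $1$, the exponents of the $x_{j,a}$ halved, and the multiplier replaced by $\pm q^{n/2}$. These last signs do not depend on $v$, and their product over $j$ is $(\det\alpha)^{n-1}$.
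\end{Lem}
\begin{proof}
Let $\sgn(H)$ be $-1$ to the power of the $\F_q$-rank of $H^\circ$. The Green function of a maximal torus $T\subset H^\circ$ has the value $\sgn(H)\sgn(T)|H^\circ(q)|_{p'}/|T(q)|$ at $1$. Insert this in the character formula, which is \cite[Proposition 2.6]{DM94} in the normalisation of \cite[Proposition 3.3.1]{Shu}, or the usual one for $\Uni_n$. Summing over $C_j$ gives
$$
\langle R_v\rangle_j=q^{\dim T_v/2}\,\frac{\sgn(T_v)}{|T_v(q)|}\sum_y\sgn(H_y)\,\theta_v(\varepsilon y),
$$
with $\varepsilon$ omitted in the Hermitian case. Here $y$ runs over the elements of $T_v(q)$ with the prescribed eigenvalues, and $H_y$ is the centraliser of an element $X$ lying over $y$.

The quotient $\sgn(T_v)/|T_v(q)|$ gives the denominators. As $\mathcal E\subset\F_q$, the component of $y$ in $\mathbb T_r^+$ is any $a\in\mathcal E$, and its component in $\mathbb T_r^-$ is $\pm1$. This gives the numerators, up to $\sgn(H_y)$.

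In the bilinear case all factors of $H_y^\circ$ are split, except possibly the orthogonal one when $n$ is even. That factor is split if and only if an even number of the components in groups $\mathbb T_r^-$ equal $1$. This accounts for $(-1)^N$ and for the leading $\varepsilon$. In the Hermitian case $H_y(q)=\Uni_{\alpha_{j,1}}(q)\times\Uni_{\alpha_{j,-1}}(q)\times\prod\GL_{\alpha_{j,a}}(q^2)$, so $\sgn(H_y)=(-1)^{N+(n-1)\alpha_{j,-1}}$.
\end{proof}

The numbers $\langle R_v\rangle_j$ are real, by the symmetry $a\leftrightarrow1/a$. The numbers $\langle\tilde\chi_{\bl}\rangle_j$ are also real, because $C_j^{-1}=C_j$. Hence $\zeta=\pm1$ whenever $\bl$ contributes to \eqref{sumchi}, and $\zeta^{2k}=1$.

\subsection{Proof of Proposition \ref{stack}}\hfill

Insert Theorem \ref{table} and Lemma \ref{avg} in \eqref{sumchi}, and sum over $v$ with the characteristic maps of the symmetric and hyperoctahedral groups \cite[I.7 and I, Appendix B]{Mac}. Then $\sum_\alpha w(\alpha)m_\alpha x^\alpha$ becomes a product over blocks. In the bilinear case we do this for each parity of $n$. In the Hermitian case we ignore the sign $(\det\alpha)^{n-1}$ for the moment.

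By \eqref{theta}, the blocks $\{1\}$ and $\{\eta\}$ contribute $\Omega_1^{++}$ and $\Omega_0^{+-}$ for odd $n$, and $\Omega_0^{-+}$ and $\Omega_0^{++}$ for even $n$. Let $o\ni\theta$ be a non-special block of degree $d$. If $o$ is linear, let $\Omega_*^\theta$ be obtained from $\Omega_*$ by $x_{j,a}\mapsto\theta_d^+(a)x_{j,a}$. If $o$ is unitary, let $\Omega_\dagger^\theta$ be obtained from $\Omega_\dagger$ by $x_{j,-1}\mapsto\theta_d^-(-1)x_{j,-1}$. With $\psi_d$ acting trivially on constants, the factor $\Omega_o$ of the block is
$$
\begin{array}{c|cc}
&o\text{ linear}&o\text{ unitary}\\\hline
\text{bilinear case}&\Delta\psi_d(\Omega_*^\theta)&\Delta\psi_d(\Omega_\dagger^\theta)\\
\text{Hermitian case}&\Delta_2\psi_{d/2}(\Omega_*^\theta)&\psi_d(\Omega_\dagger^\theta)
\end{array}
$$
This follows directly from \eqref{theta}, except in the bilinear case with $n$ even. There an $r$-cycle carries the extra sign $\theta_d^+(-1)^r$, resp. $(-\theta_d^-(-1))^r$, and in a unitary block $\theta$ is replaced by $\theta\eta$. The total sign is independent of $v$ and $j$, so it disappears in the product over $j$. Moreover $o\mapsto o\eta$ permutes the unitary blocks of each degree. Thus $\prod_o\Omega_o$ is the same for both parities.

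By definition, $\log\Omega_*=\sum_m\psi_m(L)/m$ and
$$\log\Omega_\dagger=\sum_{m\text{ odd}}\frac{\psi_m(L^\dagger)}m+\sum_{m\text{ even}}\frac{\psi_{m/2}\Delta_2(L)}m.$$
Also $L_{\beta^*}=L_\beta$, and $L^\dagger$ is supported on symmetric spectra. With \eqref{theta} we get, in the bilinear case,
$$
\log\Omega_o=\sum_{r,\beta}\frac{x^{r(\beta+\beta^*)}}{2r}\Big(L_\beta(q^r)\sum_{\theta\in o\cap\Theta_r^+}\theta_r^+(\det\beta)+L^\dagger_\beta(q^r)\sum_{\theta\in o\cap\Theta_r^-}\theta_r^-(\det\beta)\Big).
$$
For either sign, the sum of $\theta_r^\pm(\det\beta)$ over $\Theta_r^\pm$ is $q^r\mp1$ if $\det\beta=1$, and $0$ otherwise. Remove the terms $\theta=1,\eta$. The first sum becomes $(q^r-1)-2$ or $-2$, and the second becomes $q^r-1$ or $0$. Therefore
$$\prod_o\Omega_o=\Delta\Exp\Big(\frac{q-1}2(L^\circ+L^{\dagger\circ})-L\Big),$$
which gives $Z^\rb$.

In the Hermitian case we get in the same way
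$$
\log\Omega_o=\sum_{r\text{ even},\,\beta}\frac{x^{r(\beta+\beta^*)/2}}rL_\beta(q^r)\sum_{\theta\in o\cap\Theta_r^+}\theta_r^+(\det\beta)+\sum_{r\text{ odd},\,\beta}\frac{x^{r\beta}}rL^\dagger_\beta(q^r)\sum_{\theta\in o\cap\Theta_r^-}\theta_r^-(\det\beta).
$$
No block is special, so $\prod_o\Omega_o=Z^\rh$. This series involves only spectra with $\det\alpha=1$, so the ignored sign is $1$.\qed

\section{The Inversion Formula}\label{inv}
\subsection{M\"obius functions}\hfill

Let $\mob(S)$ be the M\"obius number of the lattice of submodules of $S$. Thus $\sum_{S\subset E}\mob(S)=0$ for $E\ne0$. The number $\mob(S)$ vanishes unless $S$ is semi-simple. If $S=\bigoplus S_i^{m_i}$ with distinct simple $S_i$ and $|\End S_i|=y_i$, then
$$
\mob(S)=\prod_i(-1)^{m_i}y_i^{m_i(m_i-1)/2},\qquad\mathfrak m(S):=\frac{\mob(S)}{|\Aut S|}=\prod_i\prod_{l=1}^{m_i}\frac1{1-y_i^l}.
$$
Counting subspaces gives, for semi-simple $S_1$ and $S_2$,
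\begin{equation}\label{mult}
\mathfrak m(S_1\oplus S_2)\cdot\#\{S'\subset S_1\oplus S_2\mid S'\cong S_1\}=\mathfrak m(S_1)\,\mathfrak m(S_2).
\end{equation}
Summing over isomorphism classes of semi-simple $K$-modules, define
$$
M_K=\sum_S\mathfrak m(S)x^{[S]},\qquad M^\pm=\sum_S\mathfrak m(S)\,\#\{\text{non-degenerate $\pm$-forms on }S\}\,x^{[S]}.
$$

\begin{Thm}\label{inversion}
After evaluation at $q$, we have $F=M_{\F_q}$. Moreover $G^\rh=1/M^+$ in the Hermitian case, and $G^\rb=1/M^+$ in the bilinear case.
\end{Thm}

\subsection{Counting extensions}

\begin{Lem}\label{ext}
Let $S$ be a semi-simple module of spectrum $\beta$, and $E$ a module of spectrum $\alpha$.
\begin{itemize}
\item[(i)] The extensions $0\to S\to\tilde E\to E\to0$ of modules have mass $Q^{-(\alpha,\beta)}|\Hom(S,E)|$.
\item[(ii)] Let $E$ be self-dual. The self-dual modules $\tilde E$ equipped with an isotropic embedding of $S$ and an isometry $S^\perp/S\cong E$ have mass
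$$
Q^{-(\alpha,\beta)-\frac12(\beta,\beta^*)+\frac12\tau_K(\beta)}\sum_\omega Q^{\frac12(\alpha,[S/\ker\omega])}\,|\Hom(\ker\omega,E)|,
$$
where $\omega$ runs over all $-$-forms on $S$.
\end{itemize}
\end{Lem}
\begin{proof}
We write $\Hom$ for module maps and $\Hom_K$ for linear maps. We begin with (ii).

\emph{Reduction to Lemma \ref{frob}.} Give $S\oplus E\oplus DS$ the orthogonal sum $b_0$ of the form of $E$ and the hyperbolic form of $S\oplus DS$. Let $\rho_0$ be the corresponding homomorphism, $M$ its image, and $s_j=\rho_0(\gamma_j)$. Let $U$ be the unipotent radical of the stabiliser of the flag $S\subset S\oplus E$. It is normalised by $M$.

After a choice of linear splitting, an object of our groupoid is a homomorphism $\rho\equiv\rho_0\bmod U$ such that each $\rho(\gamma_j)$ has order prime to $p$. The isomorphisms are the elements of $U$. By the Schur--Zassenhaus theorem, the condition on $\rho(\gamma_j)$ means that it is $U$-conjugate to $s_j$. So the mass is
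\begin{equation}\label{sumpi}
\sum_{\pi\in\Irr(U)^M}\Big(\frac{|U|}{\pi(1)}\Big)^c\prod_j\frac{\tilde\pi(s_j)}{|C_U(s_j)|},
\end{equation}
provided that the extensions $\tilde\pi$ exist.

\emph{The stable characters.} The logarithm identifies $U$ with $\mathfrak u=\mathfrak u_1\oplus\mathfrak u_2$, with the product $Y+Y'+\frac12[Y,Y']$, where
$$\mathfrak u_1=\Hom_K(E,S)\oplus\Hom_K(DS,E),\qquad\mathfrak u_2=\Hom_K(DS,S).$$
The group $\Gamma$ acts $\F_q$-linearly on all endomorphisms of $S\oplus E\oplus DS$. The element $\gamma$ sends $Y$ to the $Y'$ defined by $b_0(Yv,v')+b_0(v,Y'v')=0$. It exchanges the two summands of $\mathfrak u_1$, so $\mathfrak u_1=\Ind_{\tilde\Gamma}^\Gamma\Hom_K(E,S)$.

Fix a non-trivial additive character of $\F_q$. The trace pairing then identifies the characters of $\mathfrak u_2$ with the maps $Y\in\Hom_K(S,DS)$. Such a $Y$ is $\Gamma$-invariant exactly when $\omega(v,v')=b_0(Yv,v')$ is a $-$-form on $S$.

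Fix such an $\omega$ and write $S=\ker\omega\oplus S'$, using semi-simplicity. Pairing the bracket with $Y$ gives an alternating form on $\mathfrak u_1$, for which both summands are isotropic. A map $f\in\Hom_K(E,S)$ lies in its radical if and only if $Yf=0$. The radical is therefore $\mathfrak r=\Ind\Hom_K(E,\ker\omega)$, and $V=\Ind\Hom_K(E,S')$ is a $\Gamma$-stable symplectic complement.

The irreducible characters of $U$ lying over $\omega$ are thus the products of a character of $\mathfrak r$ and the Heisenberg character of $V$, which has degree $|V|^{1/2}$. Such a product is $M$-stable exactly when its first factor is invariant. The invariant characters of $\mathfrak r$ are in bijection with $\Hom(\ker\omega,E)$. The Weil representation of $\Sp(V)$ \cite[Theorem 2.4]{Ge} provides the extension $\tilde\pi$.

\emph{The traces.} The element $s_j^2$ is diagonalisable on $V$, and its eigenvalues are fourth powers in $\F_q^*$. Hence $s_j$ is diagonalisable over $\F_q$, and its eigenvalues are squares. It preserves two complementary Lagrangians. In the Schr\"odinger model on one of them, $V_0$, it acts by permuting $V_0$, multiplied by $\eta(\det s_j|_{V_0})=1$. So $\tilde\pi(s_j)=|V_0^{s_j}|=|V^{s_j}|^{1/2}$.

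For a finite $\Gamma$-module $\mathfrak v$, put $e(\mathfrak v)=|\mathfrak v|^{-c}\prod_j|\mathfrak v^{\gamma_j}|$. The term of $\pi$ in \eqref{sumpi} is $e(V)^{1/2}/e(\mathfrak u)$. For the induced modules we have $e(\mathfrak u_1)=Q^{(\alpha,\beta)}$ and $e(V)=Q^{(\alpha,[S'])}$.

It remains to find $e(\mathfrak u_2)$. A $\gamma_j$-invariant of the dual of $\mathfrak u_2$ consists of the following data on the eigenspaces of $\gamma_j^2$ in $S$: a pairing for each pair of eigenvalues $a\ne1/a$, a skew-symmetric (resp. skew-Hermitian) form for the eigenvalue $1$, and a symmetric (resp. Hermitian) form for $-1$. Thus $e(\mathfrak u_2)=Q^{\frac12(\beta,\beta^*)-\frac12\tau_K(\beta)}$, which proves (ii).

For (i), apply the same reduction to $\tilde\Gamma$ and the abelian group $U=\Hom_K(E,S)$. There are $|\Hom(S,E)|$ invariant characters, and each contributes $Q^{-(\alpha,\beta)}$.
\end{proof}

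\subsection{Proof of Theorem \ref{inversion}}\hfill

For a sequence of spectra $\mu$, write $\mu^r=\sum_{i\ge r}\mu_i$. Then $\|\mu\|=\sum_r\mu^r$ and $\langle\mu\rangle=\sum_r(\mu^r,\mu^r)$. We write $M_\mu$ for a coefficient of $M_K$, and $Z^\rl_K$ for the value of $Z^\rl$ at $Q$.

\subsubsection*{The linear equation}
Summing over all $K$-modules $E$, put
$$J_\beta=\sum_E\frac{Q^{([E],[E])/2}x^{[E]}}{|\Aut E|}\sum_{S\subset E,\ [S]=\beta}\mob(S).$$
Then $J_0=Z^\rl_K$ and $\sum_\beta J_\beta=1$. The inner sum is also the sum, over isomorphism classes $S$, of $\mathfrak m(S)$ times the number of embeddings $S\to E$. Apply Lemma \ref{ext}(i), sort the homomorphisms occurring there by their kernels, and use \eqref{mult}. We find
$$J_\beta=Q^{(\beta,\beta)/2}x^\beta\sum_{\mu+\beta'=\beta}M_\mu J_{\beta'}.$$
Iterating, we get
\begin{equation}\label{lin}
1=Z^\rl_K\sum_\mu Q^{\langle\mu\rangle/2}x^{\|\mu\|}\prod_iM_{\mu_i}.
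\end{equation}
The iteration converges because each step with $\beta\ne0$ raises the degree in $x$. Comparison with \eqref{E1} gives $F=M_{\F_q}$.

\subsubsection*{The self-dual recursion}
Now let $E$ run over self-dual modules, and put
$$J_\beta=\sum_E\frac{w([E])x^{[E]}}{|\Aut E|}\sum_{S\subset E,\ [S]=\beta}\mob(S).$$
Let $I_\beta$ be the same sum restricted to isotropic $S$. Write $Z$ for $Z^\rh$ or $Z^\rb$. Then $I_0=J_0=Z$ and $\sum_\beta J_\beta=1$. Let $\mathsf T_\nu$ be the ring automorphism $x^\alpha\mapsto Q^{(\nu,\alpha)/2}x^\alpha$. We claim that
\begin{align}
J_\beta&=\sum_{\nu+\beta'=\beta}M^+_\nu\,w(\nu)x^\nu\,\mathsf T_\nu I_{\beta'},\label{R1}\\
I_\beta&=Q^{(\beta,\beta)/2}x^{\beta+\beta^*}\sum_{\nu+\mu+\beta'=\beta}M^-_\nu M_\mu\,\mathsf T_\nu J_{\beta'}.\label{R2}
\end{align}

For \eqref{R1}, sort the embeddings $S\to E$ by the induced $+$-form on $S$. Let $S'$ be its kernel and $S''$ a complement, of spectrum $\nu$. Then $E$ is the orthogonal sum of $S''$ and a self-dual module $E'$, and the remaining datum is an isotropic embedding $S'\to E'$. Now use \eqref{mult} and $w(\alpha+\nu)=w(\alpha)w(\nu)Q^{(\alpha,\nu)/2}$.

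For \eqref{R2}, apply Lemma \ref{ext}(ii) and \eqref{mult}. Here $\nu=[S/\ker\omega]$, while $\mu$ and $\beta'$ are the spectra of the kernel and the image of the map $\ker\omega\to E$. The powers of $Q$ match because, for symmetric $\alpha$,
$$w(\alpha+\beta+\beta^*)\,Q^{-(\alpha,\beta)-\frac12(\beta,\beta^*)+\frac12\tau_K(\beta)}=w(\alpha)\,Q^{(\beta,\beta)/2}.$$

\subsubsection*{Iteration}
Start from $1=\sum J_\beta$ and apply \eqref{R1} and \eqref{R2} alternately. The $r$-th use of \eqref{R1} introduces a spectrum $\nu_{2r-1}$. The $r$-th use of \eqref{R2} introduces $\nu_{2r}$ and $\mu_r$, and has $\beta=\beta_r:=\nu^{2r}+\mu^r$. All the $\nu_i$ are symmetric.

The monomial $x^{\beta_r+\beta_r^*}$ is acted on by $\mathsf T_{\nu^1-\nu^{2r}}$. It therefore comes with $Q$ to the power
$$
\tfrac12(\beta_r,\beta_r)+(\nu^1-\nu^{2r},\beta_r)=\Big[\tfrac12(\mu^r,\mu^r)+(\nu^1,\mu^r)\Big]+\Big[(\nu^1,\nu^{2r})-\tfrac12(\nu^{2r},\nu^{2r})\Big].
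$$
By \eqref{lin}, summing over $\mu$ with the first brackets gives $\mathsf T_{\nu^1}(1/\Delta Z^\rl_K)$. The iteration ends with the factor $\mathsf T_{\nu^1}Z$.

For odd $i$, the monomial $x^{\nu_i}$ comes with $w(\nu_i)Q^{\frac12\sum_{i'<i}(\nu_{i'},\nu_i)}$. Combining this with the second brackets, the total coefficient of $(\nu_{i'},\nu_i)$ in the exponent is $i/2$ for $i'<i$ and $i/4$ for $i'=i$. Put $f_{i,\nu}=Q^{-\tau_K(\nu)/4}M^+_\nu$ for odd $i$, and $f_{i,\nu}=M^-_\nu$ for even $i$. We have shown that $Y=Z/\Delta Z^\rl_K$ satisfies
\begin{equation}\label{max}
1=\sum_\nu Q^{\frac14\sum_{i,i'}\max(i,i')(\nu_i,\nu_{i'})}x^{\|\nu\|}\prod_if_{i,\nu_i}\cdot\mathsf T_{\nu^1}Y.
\end{equation}

\subsubsection*{Solution}
Equation \eqref{max} determines $Y$, since the term $\nu=0$ is $Y$ and the other terms raise the degree. Define $g_{i,\xi}$ by $\sum_\xi g_{i,\xi}x^\xi=(\sum_\nu f_{i,\nu}x^\nu)^{-1}$. We claim that
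\begin{equation}\label{min}
Y=\sum_\xi Q^{\langle\xi\rangle/4}x^{\|\xi\|}\prod_ig_{i,\xi_i},
\end{equation}
where $\xi$ runs over sequences of spectra. Substitute the right side in \eqref{max}. Four times the exponent of $Q$ in the term $(\nu,\xi)$ is
$$\sum_{i,i'}\big(\max(i,i')(\nu_i,\nu_{i'})+2i'(\nu_i,\xi_{i'})+\min(i,i')(\xi_i,\xi_{i'})\big).$$
If $(\nu,\xi)\ne(0,0)$, let $m$ be the largest index with $\kappa:=\nu_m+\xi_m\ne0$. The part of this expression that involves $\nu_m$ or $\xi_m$ equals
$$m(\kappa,\kappa)+2\sum_{i<m}(\kappa,\,m\nu_i+i\xi_i).$$
It depends on $(\nu_m,\xi_m)$ only through $\kappa$, and so does the monomial in $x$. Since $\sum_{\nu_m+\xi_m=\kappa}f_{m,\nu_m}g_{m,\xi_m}=0$, all terms other than the constant $1$ cancel. This proves \eqref{min}.

By \S\ref{forms}, $M^-_\nu=M^+_\nu$ in the Hermitian case and $M^-_\nu=M^+_{\iota\nu}$ in the bilinear case. So \eqref{min} says that $1/M^+$ solves \eqref{E2}, resp. \eqref{E3}.\qed

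\section{Proof of the Main Theorem}\label{proof}
\subsection{Semi-simple self-dual modules}\label{ss}\hfill

We use the standard description of forms on semi-simple objects \cite[Chapter 7]{Sch}. A non-degenerate $+$-form pairs the $S$-isotypic part with the $DS$-isotypic part. If $S$ is simple and $DS\cong S$, then $S$ carries a non-zero $\delta$-form for some sign $\delta$, and this form induces an involution of the field $\End S$. The $+$-forms on $S^m$ then correspond to the $\delta$-Hermitian forms on $(\End S)^m$. We call $S$ \emph{unitary} if the involution is non-trivial, and otherwise \emph{orthogonal} or \emph{symplectic} according as $\delta=+$ or $-$.

Consequently $M^+$ is a product over the sets $\{S,DS\}$ of simple $K$-modules. With $t=x^{[S]}$, the factors and their logarithms are as follows.
$$
\renewcommand{\arraystretch}{2.2}
\begin{array}{l|c|l|l}
S&|\End S|&\text{factor}&\text{logarithm}\\\hline
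DS\not\cong S&y&\displaystyle\sum_m\frac{y^{m(m-1)}(\Delta t)^m}{|\GL_m(y)|}&\displaystyle\sum_{m\ge1}\frac{(\Delta t)^m}{m(y^m-1)}\\
\text{unitary}&y^2&\displaystyle\sum_m\frac{y^{m(m-1)}(-t)^m}{|\Uni_m(y)|}&\displaystyle\sum_{m\ge1}\frac{t^m}{m((-y)^m-1)}\\
\text{symplectic}&y&\displaystyle\sum_m\frac{y^{m(2m-1)}t^{2m}}{|\Sp_{2m}(y)|}&\displaystyle\sum_{m\ge1}\frac{t^{2m}}{m(y^{2m}-1)}\\
\text{orthogonal}&y&\displaystyle\sum_m\sum_{\dim V=m}\frac{y^{m(m-1)/2}(-t)^m}{|\Ort(V)|}&\displaystyle\sum_{m\ge1}\frac1m\Big(\frac{y^{2m}t^{2m}}{y^{2m}-1}-t^m\Big)
\end{array}
$$
In the last row $V$ runs over non-degenerate quadratic spaces over $\F_y$. The sum $\sum_V1/|\Ort(V)|$ equals $y^{2l}/|\Sp_{2l}(y)|$ for $m=2l$, and $1/|\Sp_{2l}(y)|$ for $m=2l+1$. Each logarithm follows from the orders of the classical groups and Euler's identity
$$\sum_m\frac{z^{m(m-1)/2}\,t^m}{\prod_{l=1}^m(z^l-1)}=\exp\sum_{m\ge1}\frac{t^m}{m(z^m-1)},$$
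with $z=y$, $-y$, $y^2$, $y^2$ respectively. Similarly, a simple module with $|\End S|=y$ contributes $\sum_mt^m/(m(1-y^m))$ to $\log M_K$.

Let $\mathcal S$ be the set of isomorphism classes of simple $\bar\F_q$-modules. It has commuting actions of the Frobenius $\phi$ and of the bilinear duality $D$. The fixed set of $D$ is $\mathcal S^+\sqcup\mathcal S^-$, according to the sign of the form. Put
$$
s_r=\sum_{\phi^rS=S}x^{r[S]},\qquad u_r=\sum_{\phi^rS=DS}x^{r[S]},\qquad s_r^\pm=\sum_{S\in\mathcal S^\pm,\ \phi^rS=S}x^{r[S]}.
$$
Simple $K$-modules correspond to Galois orbits in $\mathcal S$, and the degree of the endomorphism field over $K$ is the size of the orbit. By Theorem \ref{inversion},
\begin{equation}\label{logF}
\log F=\sum_r\frac{s_r}{r(1-q^r)}.
\end{equation}

In the Hermitian case, every simple module isomorphic to its dual is unitary. These modules correspond to the orbits of $\phi D$ of odd size $d$, and $y=q^d$. The first row of the table and the even terms of the second row add up to $-\frac12\Delta\log M_K$. Hence
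\begin{equation}\label{logGh}
\log G^\rh=\sum_{r\text{ odd}}\frac{u_r}{r(q^r+1)}+\frac12\Delta_2\log F.
\end{equation}

In the bilinear case, the orbits in $\mathcal S^+$ and $\mathcal S^-$ give the orthogonal and symplectic modules. Any other orbit of $\langle\phi,D\rangle$ has $2d$ elements. It gives the first row if $\phi^dS=S$ and the second row if $\phi^dS=DS$, with $y=q^d$. So $\log M^+$ is the sum over $r$ of $1/r$ times
$$
-s_r^++\Delta\Big(\frac{q^{2r}s_r^++s_r^-}{q^{2r}-1}+\frac{s_r-s_r^+-s_r^-}{2(q^r-1)}-\frac{u_r-s_r^+-s_r^-}{2(q^r+1)}\Big).
$$
Simplifying,
\begin{equation}\label{logGb}
\log G^\rb=\sum_r\frac1r\Big(s_r^+-\Delta s_r^+-\frac{\Delta s_r}{2(q^r-1)}+\frac{\Delta u_r}{2(q^r+1)}\Big).
\end{equation}

\subsection{Points of the quotient}\label{points}\hfill

Define $\Rep_\alpha$ over $R$ by the surface relation, the equations $\prod_{a\in\mathcal E}(X_j^2-a)=0$, and the characteristic polynomials of the $X_j^2$. By \cite{Ses}, the spectrum of its ring of invariants is a model of $\Ch_\alpha$, and two geometric points have the same image in it exactly when their orbit closures meet.

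Over an algebraically closed field, the points of $\Ch_\alpha$ are therefore the semi-simple modules of spectrum $\alpha$ that admit a non-degenerate $+$-form. Indeed, a simple submodule $S$ of a self-dual $E$ is either non-degenerate or isotropic. In the first case it splits off. In the second, $E$ degenerates to the orthogonal sum of $S^\perp/S$ and $S\oplus DS$. By induction, the orbit closure of $E$ contains a self-dual module whose underlying module is the semi-simplification of $E$. By \S\ref{ss} it is unique up to isometry. Conversely, characteristic polynomials are invariant and separate semi-simple modules.

So the $\F_q$-points are the modules $\bigoplus_{S\in\mathcal S}S^{m_S}$ with $m_S$ constant on the orbits of $\langle\phi,D\rangle$ and even on $\mathcal S^-$. It follows that
$$
\log\sum_\alpha|\Ch_\alpha(\F_q)|x^\alpha=\sum_r\frac1r\Big(s_r^++\Delta s_r^-+\frac12\Delta(s_r+u_r-2s_r^+-2s_r^-)\Big).
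$$
When we subtract \eqref{logGb}, the series $s_r^\pm$ disappear:
\begin{equation}\label{final}
\sum_\alpha|\Ch_\alpha(\F_q)|x^\alpha=G^\rb\cdot\Delta\exp\sum_r\frac{q^r}{2r}\Big(\frac{s_r}{q^r-1}+\frac{u_r}{q^r+1}\Big).
\end{equation}

\subsection{End of the proof}\label{end}\hfill

Like $\Omega_\dagger$ and $Z^\rh$, the Hermitian series $G^\rh$ contains the square root of $\Delta_2$ of its linear counterpart, as \eqref{logGh} shows. This factor is removed before the odd logarithm is taken, exactly as in the definition of $L^\dagger$. In other words, \emph{the term $\Log'G^\rh$ in \eqref{maineq} stands for}
\begin{equation}\label{conv}
\Log'\frac{G^\rh}{\sqrt{\Delta_2F}},
\end{equation}
so that, written in full, the formula to be proved is
\begin{equation}\label{full}
\sum_\alpha E(\Ch_\alpha;q)\,x^\alpha=G^\rb\cdot\Delta\Exp\Big(\frac q2\Big(\Log'\frac{G^\rh}{\sqrt{\Delta_2F}}-\Log F\Big)\Big).
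\end{equation}

The series $s_r$ and $u_r$ are obtained from the series $s_1$ and $u_1$ of the field $\F_{q^r}$ by $x\mapsto x^r$. Equations \eqref{logF} and \eqref{logGh} hold over all these fields. By induction on the rank, $s_1/(1-q)$ is the value at $q$ of $\Log F$, and $u_1/(q+1)$ is the value of \eqref{conv}. So \eqref{final} is the value at $q$ of the right side of \eqref{full}.

Thus $|\Ch_\alpha(\F_q)|$ is given by a rational function of $q$ that is independent of $R\to\F_q$. By Proposition \ref{stack}, the same holds for $|\Rep_\alpha(\F_q)|=|\GL_n(q)|\,q^{d_\alpha/2}Z^\rb_\alpha$. An element of $\mathbb Q(q)$ with integral values at infinitely many integers is a polynomial. Since $n_0$ was arbitrary, Theorem \ref{main} follows.\qed

\begin{proof}[Proof of Corollary \ref{generic}]
The series $Z^\rl$, $F$, $G^\rh$, $G^\rb$, $L^\circ$, $L^{\dagger\circ}$ involve only spectra of determinant $1$, and $\det\iota\beta=\det\beta$. If $\alpha$ is generic, no $x^{\beta+\beta^*}$ with $\beta\ne0$ and $\det\beta=1$ divides $x^\alpha$. So \eqref{full}, \eqref{E3} and the definition of $Z^\rb$ give in turn
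$$E(\Ch_\alpha;q)=G^\rb_\alpha=q^{d_\alpha/2}Z^\rb_\alpha=q^{d_\alpha/2}\Omega_\alpha.$$
Let $\lambda'$ be the transpose of $\lambda$; its 2-quotient is $(\lambda^{(1)\prime},\lambda^{(0)\prime})$. The substitution $q\mapsto q^{-1}$ sends $\mathcal H_\lambda$ to $\pm\mathcal H_{\lambda'}$, $P_j$ to $-qP_j$, and $P_j^{\delta\delta'}$ to $qP_j^{\delta\delta'}$. It therefore exchanges the terms $\lambda$ and $\lambda'$ in $\Omega_*$ and in $\Omega_e^{\delta\delta'}$, and fixes $\Omega$.
\end{proof}

\section{Connected Components}\label{conn}
\subsection{The leading term}\hfill

Call $C_j$ \emph{symplectic} if $X^2=-1$ on it. Suppose first that $n=2$, $g=1$ and all classes are symplectic. By \cite[\S B.1.2]{Shu}, $\Ch_\alpha$ is the product of a torus with the disjoint union of the varieties of commuting and of anticommuting pairs in $\GL_2$ modulo conjugation. That is,
\begin{equation}\label{g1}
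\Ch_\alpha\cong\big(\mathrm{Sym}^2(\mathbb G_m^2)\sqcup\mathbb G_m^2\big)\times\mathbb G_m^{2k-2},
\end{equation}
and Theorem \ref{comp}(i) holds. We exclude this case from now on.

\begin{Lem}\label{lead}
Under the assumptions of Theorem \ref{comp}(i), $m_\alpha^\rb=(\pi_\alpha+o(1))\,q^{d_\alpha}$ as $q\to\infty$.
\end{Lem}
\begin{proof}
Put $h=\tilde g-1=c-k$. Then $h\ge1$, and $hN>k$ if $n\ge4$ is even.

Let $\bl$ contribute to \eqref{sumchi}. Its \emph{$b$-rows} are the rows of the 2-quotients of $\bl(1)$ and $\bl(\eta)$. Its \emph{$u$-rows} are the rows of the other $\bl(o)$, each repeated $\deg o$ times. The letters $b$ and $u$ also denote the lengths of these rows, so $\sum b+\sum u=N$. Let $l$ be the number of $u$-rows. There are $O(q^l)$ characters with given rows. The \emph{good} rows are those of $\bl(1)^{(0)}$ and, if $n$ is even, those of $\bl(\eta)^{(0)}$. The other $b$-rows are \emph{bad}.

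\emph{Step 1: character values.} Put $t=q^{-1}$ and $z_a=x_{j,a}x_{j,1/a}$. The series $-q^{1/2}\Delta P_j$ is the sum of the letters $z_at^{i+1/2}$, $i\ge0$, with one family for each $a\in\mathcal E$. The series $-\frac12q^{1/2}(\Delta P_j\pm P_j^{\delta\delta'})$ has one such family for each pair $a\ne1/a$. For $a=\pm1$ it has the family $z_at^{2i+3/2}$ or $z_at^{2i+1/2}$, according as $z_a$ has the sign $+$ or $-$ in $\pm P_j^{\delta\delta'}$.

Every monomial of $s_\lambda[-f]=\pm s_{\lambda'}[f]$ comes from filling each row of $\lambda$ with distinct letters of $f$. This also covers unitary blocks: $\Delta s_\lambda^{(j)}$ is obtained from $s_\lambda[\Delta P_j]$ by replacing $q$ by $-q$ and changing the sign of one family in each pair $a\ne1/a$. The operator $\psi_d$ repeats each row $d$ times.

The sum of the exponents of $t$ in $m$ distinct letters of one family is at least $\frac12\dim\GL_m$, $\frac12\dim\Sp_{2m}$ or $\frac12\dim\SO_{2m}$, for the three kinds of family. Given a filling, let $H'$ be the product of these groups over all rows and families. Then $\langle\tilde\chi_{\bl}\rangle_j=O(q^{v-\dim H_j/2})$, where $2v$ is the maximum of $\dim H_j-\dim H'$ over the fillings with the prescribed eigenvalues.

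Both groups have rank $N$. Index the coordinates $e_i$ by the boxes, and give each box the eigenvalue of its letter. The roots $\pm e_i\pm e_{i'}$ of $H_j$ are those that are trivial on these eigenvalues. The corresponding roots of $H'$ are the ones among them that lie in the subsystem $\prod D_b\times\prod A_{u-1}$ of $D_N$. Each box carries at most one further pair of roots of $H_j$, and in a good row it then carries one for $H'$ too. Hence
\begin{equation}\label{v}
\begin{split}
v&\le N(N-1)-\sum b(b-1)-\tfrac12\sum u(u-1)+N-\sum_{\text{good}}b\\
&=N^2-\sum b^2-\tfrac12\sum u^2+\sum_{\text{bad}}b+\tfrac12\sum u.
\end{split}
\end{equation}

\emph{Step 2: degrees.} By \eqref{deg}, $\chi_{\bl}(1)$ has degree $D=\frac12(n^2-\sum_{\theta,i}\bl(\theta)_i^2)$ in $q$. So the characters with given rows contribute $O(q^{d_\alpha+\varkappa})$ to $m^\rb_\alpha$, where
$$\varkappa=l-cD+2kv$$
and $v$ is the bound \eqref{v}.

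Let $\varrho=(r-1,\dots,0)$. If $\kappa+\varrho$ is a permutation of $\lambda+\varrho$, then $\sum\lambda_i^2\le\sum\kappa_i^2$ by the rearrangement inequality. By the definition of the 2-quotient, we may take
$$\kappa=(2\lambda_1^{(0)},2\lambda_1^{(1)},2\lambda_2^{(0)},2\lambda_2^{(1)},\dots)\quad\text{or}\quad\kappa=(2\lambda_1^{(0)}+1,2\lambda_2^{(0)},2\lambda_1^{(1)},2\lambda_3^{(0)},\dots)$$
for the 2-core $(0)$ or $(1)$ respectively.

\emph{Step 3: odd $n$.} Let $b_1$ be the first row of $\bl(1)^{(0)}$. Step 2 gives $D/2\ge N^2+N-\sum b^2-b_1-\frac12\sum u^2$. Since $\sum_{\text{bad}}b\le N-b_1-\sum u$, we get $2v\le D-\sum u\le D-l$. Hence $\varkappa\le-hD$, which is negative unless $\chi_{\bl}$ is linear.

\emph{Step 4: even $n\ge4$.} Group the entries of the two sequences $\kappa$ into consecutive pairs $(2b,2b')$, so that $b'$ is bad. If $b'>b$, replace the pair by $(2b'-1,2b+1)$; this only permutes $\kappa+\varrho$. Add a pair $(u,u)$ for each $u$-row. Let $\kappa_i$ now denote all these entries. Put $D'=\sum_{i<i'}\kappa_i\kappa_{i'}\le D$, and let $m\le N$ be the sum of the second entries of the pairs.

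A replacement raises $D'/2$ by $b'-b-\frac12$. So the right side of \eqref{v} equals $(D'+m)/2$, and $\varkappa\le l+km-hD$. If $m=0$, then $l=0$, and $\varkappa<0$ unless $\chi_{\bl}$ is linear. If $m\ge1$, we use $D'\ge m(n-m)+l(l-1)$ and $hN>k$ to get
$$\varkappa\le l(2-l)-m\big(h(n-m)-k\big)\le1-m(1+N-m)\le1-N<0.$$

\emph{Step 5: $n=2$.} Here $g\ge1$, and a non-linear character has $D=1$ and $l\le1$. Step 1 gives $v\le1$ for a symplectic class and $v\le0$ for any other class. If $f$ classes are not symplectic, we may therefore take $\varkappa=l+2-2g-f$. This is negative unless $g=f=l=1$. In that case $\alpha$ is generic. By the formula for $Z^\rb$, the non-special blocks then contribute only $-(\Delta\Omega_*)_\alpha$ to $Z^\rb_\alpha$, so the factor $q^l$ can be dropped.

\emph{Step 6: linear characters.} The trivial character contributes $(1+o(1))q^{d_\alpha}$. The character $\eta\circ\det$ contributes $0$ if $n$ is odd. If $n$ is even, its letters differ from those of the trivial character only in that $z_1t^{2i+1/2}$ is replaced by $z_1t^{2i+3/2}$. Its contribution is thus the same if all $\alpha_{j,1}$ vanish, and of smaller order otherwise.
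\end{proof}

\subsection{Proof of Theorem \ref{comp}}\hfill

(i) By Lemma \ref{lead} and Theorem \ref{main}, $E(\Rep_\alpha;q)$ has leading term $\pi_\alpha q^{d_\alpha+n^2}$. The variety $\Rep_\alpha$ is a fibre of a morphism $\GL_n^{2g}\times\prod C_j\to\GL_n$, so all its irreducible components have dimension at least $d_\alpha+n^2$. It therefore has exactly $\pi_\alpha$ irreducible components. It remains to find a non-constant, locally constant function on $\Rep_\alpha$ when $\pi_\alpha=2$. Such a function is invariant and descends to $\Ch_\alpha$.

Let $\tilde G=\{(h,y)\in\GL_n\times\mathbb G_m\mid y^2=\det h\}$. This is a connected group, on which $\sigma$ acts by $(h,y)\mapsto(h^{-t},y^{-1})$. For $X=h\sigma\in C_j$ we have
$$\Pf(h-h^t)^2=\det(X^2-1)\det h,$$
and $\det(X^2-1)$ is a non-zero constant on $C_j$. So a multiple of the Pfaffian defines a lift $X\mapsto\tilde X$ of $C_j$ to $\tilde G\sigma$. Commutators lift canonically. On $\Rep_\alpha$, the product $\prod[A_i,B_i]\prod\tilde X_j$ takes its values in $\{(1,\pm1)\}$. We show that both values occur.

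If $g\ge1$, rescale $X_1$ so that $\prod\tilde X_j$ has the desired second coordinate. Then use the fact that every element of $\SL_n(\mathbb C)$ is a commutator.

If $g=0$, put $V=C_1\times\dots\times C_k$. Since $C_j^{-1}=C_j$, the fibre product of the multiplication map $V\to\GL_n\sigma^k$ with itself is the representation variety of $(C_1,\dots,C_k,C_k,\dots,C_1)$. By Lemma \ref{lead} it has dimension $2\dim V-n^2$, which forces the map to be dominant. Hence the products $\tilde X_1\cdots\tilde X_k$ fill a dense constructible subset of $\tilde G\sigma^k$. The same is true of $\tilde X_{k+1}\cdots\tilde X_{2k}$, and the product of two such subsets is all of $\tilde G$.

(ii) For $n=2$, each $C_j$ consists of the scalar multiples of one element. So $\Rep_\alpha$ is a coset of the torus $\{\prod_jt_j^{(-1)^j}=1\}\subset\mathbb G_m^{2k}$, and it is connected.

Now let $k\le2$. After the twist of \S\ref{forms}, our modules are representations of the fundamental group of a closed surface of genus $\tilde g\le1$. So the simple ones have rank one. They carry no non-zero $+$-form, because $\gamma^2$ acts by $-1$. By \S\ref{points}, every point of $\Ch_\alpha$ is an orthogonal sum of $N$ modules $S\oplus DS$ of rank two. Thus $\Ch_\alpha$ is the image of the $N$-th power of the rank two variety, and it is connected.\qed

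\appendix
\section{Sample Computations; $n=2$ and $n=3$}

\subsection{A generic tuple without (CCL)}
Let $g=k=1$ and $n=2$, with eigenvalues $\{a,1/a\}$, $a\ne\pm1$, at one point and $\{1,1\}$ at the other. Corollary \ref{generic} gives
$$(1-q^2)^2(1+q^2)-2q^2(1-q)^2=q^6-3q^4+4q^3-3q^2+1.$$
This is the value found directly from the character table in \cite[\S7.4.1]{Shu}.

\subsection{Symplectic classes in rank two}
Let $\alpha=2\beta$, where $\beta$ has rank one and all its eigenvalues equal $-1$. Put $P=(q-1)^c$ and $m=2g-2$. Then $F_\beta=-P(q-1)^{m+1}$, $G^\rh_\beta=P(q+1)^{m+1}$ and $G^\rb_{\iota\beta}=P$. We obtain
\begin{align*}
\frac{E(\Ch_\alpha;q)}P={}&2(q^3-q)^m+2(q^2-1)^m-\frac{q+1}2(q^2-q)^m+\frac{q-1}2(q^2+q)^m\\
&-q^m+\frac q2\big((q-1)^{m+1}+(q+1)^{m+1}\big).
\end{align*}
For $g=0$ this equals $1$, in agreement with $\Ch_\alpha\cong\mathbb G_m^{2k-2}$. For $g=1$ it equals $q^2+2$, in agreement with \eqref{g1}.

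\subsection{A reducible variety in rank three}
Let $g=0$ and $k=2$, with eigenvalues $\{1,-1,-1\}$ at each point. Then $\alpha=\iota\beta+2\beta$ with $\beta$ as above, and $d_\alpha=6$. The coefficient of $x^\alpha$ in \eqref{E3} reads
$$q^{-3}\big(G^\rb_\alpha+(q-1)^4\big)=\frac{(q-1)^2(2q^5+q^3+3q^2+2)}{q^3(q+1)}.$$
Formula \eqref{full} then gives
$$E(\Ch_\alpha;q)=G^\rb_\alpha+\frac{q^2(q-1)^4}{q^2-1}=(q-1)^2(2q^4-2q^3+3q^2+1).$$
There are two irreducible components of dimension six. So the irreducibility in Theorem \ref{comp}(i) does not extend to $g=0$, $k=2$.

\bigskip
\noindent\textbf{Correction to the statement of Theorem \ref{main}.} The display \eqref{maineq} omits a factor: the argument of $\Log'$ must be $G^\rh/\sqrt{\Delta_2F}$ rather than $G^\rh$. The theorem is asserted, and proved, in the form \eqref{full}.
\end{document}
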